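\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\sdp}{\operatorname{sdp}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\begin{frontmatter}
\title{Sharp Grothendieck constants of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck constant of a graph measures how far the semidefinite
relaxation of a quadratic form on that graph can exceed the maximum over sign
vectors. For complete graphs and random graphs it is known to be of logarithmic
order. We determine its asymptotic value. For the complete graph on $n$ vertices
it equals $\log n-\Theta(\log\log n)$, half of the classical upper bound. For the
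random graph $G(n,q)$, with $nq\to\infty$ and $q$ bounded away from one, it equals
$(2/3+o(1))\log(nq)$. We also find its largest growth in terms of the number of
edges and of the Lov\'asz theta function. The extremal forms correspond to correlation
mixtures with a thin atom at one. The matching upper bounds come from a
\emph{penultimate} theta function, evaluated at a finite tail level.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{S:intro}

Maximizing a quadratic form over sign vectors is a basic problem in combinatorial
optimization, with correlation clustering and ground states of spin glasses among
its instances. The usual approach is to replace the signs by unit vectors, solve
the resulting semidefinite program, and round its solution by means of a Gaussian
vector \cite{CW04,KN12,M01,NRT99}. How much is lost depends on which pairs of
variables interact. When the interactions form a bipartite graph, Grothendieck's
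inequality bounds the loss by a constant.

Here we are concerned with graphs for which the loss is large. Let $G=(V,E)$ be a
finite simple graph with at least one edge. A real symmetric matrix $A$ is
\emph{supported on $G$} if $A_{ij}=0$ whenever $ij\notin E$, so in particular on
the diagonal. Put
\[
  \opt(A)=\max_{s\in\{-1,1\}^V}s^\top As,\qquad
  \sdp(A)=\max_{|u_i|=1}\sum_{i,j}A_{ij}\ip{u_i}{u_j}.
\]
The \emph{Grothendieck constant} $K(G)$, introduced in \cite{AMMN06}, is the least
$K$ such that $\sdp(A)\le K\opt(A)$ for every such $A$. It does not increase on
passing to a subgraph. All logarithms are natural.

For the complete graph, upper bounds of order $\log n$ go back to
\cite{CW04,M01,NRT99}. The smallest leading constant we know of is that of the
bound $K(K_n)\le2\log(2n)$ of Nemirovski, Roos and Terlaky \cite{NRT99}. Kashin
and Szarek \cite{KS03} showed that $K(K_n)$ is unbounded, and Alon, Makarychev,
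Makarychev and Naor \cite{AMMN06} obtained a lower bound of order $\log n$; see
also \cite{ABHKS05,KO09}. They also proved $K(G)=O(\log\theta(G))$, where
$\theta(G)$ is the Lov\'asz number of the complement of $G$, and they asked about
random graphs. Alon and Berger \cite{AB08} answered that $K(G(n,q))$ is of order
$\log(nq)$. Two recent papers show that $K(G)$ can be much smaller than
$\log\theta(G)$ \cite{Q26} and can even stay bounded as $\theta(G)\to\infty$
\cite{L26}; the first also gives general upper and lower bounds.

These results give the order of growth for complete and random graphs. To our
knowledge, the asymptotic value has remained open in both cases. We settle both:
\begin{enumerate}
\item $K(K_n)=\log n-\Theta(\log\log n)$.
\item If $nq\to\infty$ and $q$ is bounded away from one, then with probability
tending to one, $K(G(n,q))=\tfrac23\log(nq)+O(\log\log(nq))$.
\end{enumerate}

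The proofs have a parallel in the theory of copulas. Manner and Segers
\cite{MS11} observed that when the correlation of a Gaussian pair is random, the
joint tail is governed by the top of the mixing distribution, however little mass
lies there, and that tail dependence should be assessed at a finite level. The
error made in rounding is a joint tail quantity of such a mixture.

Section~\ref{S:mix} builds the extremal forms and relates them to a correlation mixture.
Section~\ref{S:pen} introduces the penultimate theta function and states the
matching bounds. Some consequences are drawn in Section~\ref{S:cons}, and
Section~\ref{S:concl} lists what remains open. The Appendix contains all proofs.

\section{The impact of correlation mixing}\label{S:mix}

Let $R$ be the Gram matrix of the vectors $u_i$ and let $X\sim N(0,R)$. The
standard rounding clips each $X_i$ at $\pm M$ and divides by $M$. Division costs a
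factor $M^2$, and clipping causes an error which is a quadratic form in the
overshoots. The question is how low $M$ can be taken.

Draw two vertices $I,J$ independently and uniformly, and put $\rho=R_{IJ}$. The
copula of $(X_I,X_J)$ is the correlation mixture $\E[C_\rho]$ of the Gaussian
copulas $C_\rho$, and its penultimate tail dependence coefficient is
\[
  \lambda(p)=p^{-1}\,\E[C_\rho(p,p)].
\]
If $\rho$ has an atom of mass $1/m$ at one, then $\lambda(p)\ge1/m$ for every $p$,
even when $\E[\rho^2]$ is close to zero. We choose this mass to be about the tail
probability $e^{-M^2/2}$, and we place a heavy negative weight on the atom. Write
$[m]=\{1,\dots,m\}$.

\begin{proposition}\label{P:mix}
Let $M$ be sufficiently large and put $D=\lceil M^4\rceil$. There are
$m\le M^{10}e^{M^2/2}$ unit vectors $u_1,\dots,u_m$, forming a list of orthonormal
bases of $\mathbb R^D$, such that the matrix
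\[
  W_{ab}=(m+1)D\ip{u_a}{u_b}-m^2\,\mathbf 1(a=b)
\]
satisfies, for every $f\in[-1,1]^m$,
\begin{equation}\label{E:gap}
  \frac1{m^2}\sum_{a,b}W_{ab}\ip{u_a}{u_b}=1,\qquad
  \frac1{m^2}\sum_{a,b}W_{ab}f_af_b\le\frac1{M^2-1}.
\end{equation}
Moreover, $|W_{ab}|\le2m^2$ and $m^{-2}\sum_{a,b}W_{ab}^2\le m^3$.
\end{proposition}

The form $W$ rewards the linear part of $f$ and penalizes the remainder, a design
used in \cite{AMMN06,KS03,KO09}. What matters here is that the size of the penalty
and the number of vectors are both $e^{M^2/2}$, up to powers of $M$.

The diagonal of $W$ is not zero. To obtain a form on a graph, we give each vector
$u_a$ to a class of $k$ vertices, so that the penalty is carried by the edges
within the classes. The resulting mixture has $\E[\rho^2]=1/D$ and an atom of mass
at least $1/m$ at one. Roughly speaking, a class can carry the penalty if its theta
function exceeds $m$. This requires $k\approx m$ in a complete graph and
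$\sqrt{kq}\approx m$ in a random graph. As $n=mk$ and $M^2\approx2\log m$, we are
led to the values $\log n$ and $\frac23\log(nq)$.

\section{The penultimate theta function}\label{S:pen}

One of the standard descriptions of $\theta(G)$ \cite{L79} is as the least $t$ such
that
\begin{equation}\label{E:theta}
  x^\top Bx\le t\sum_iB_{ii}x_i^2
\end{equation}
for every vector $x$ and every positive semidefinite $B$ that vanishes on pairs of
distinct nonadjacent vertices. It is at most the chromatic number $\chi(G)$. We put
$\theta=0$ for the graph without vertices.

Clipping affects only the set $T$ of coordinates that overshoot, so only the
induced subgraph $G[T]$ should matter. Define the \emph{penultimate theta function}
at level $p$ by
\[
  \theta_p(G)=\max\bigl\{\E[\theta(G[T])]:
  \Pr(i\in T)\le p\text{ for all }i\in V\bigr\},
\]
the maximum being over all laws of a random subset $T$ of $V$. It is nondecreasing
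in $p$, and $\theta_1(G)=\theta(G)$. Below, $C$ denotes an absolute constant whose
value may differ between statements.

\begin{proposition}\label{P:upper}
If $0<p\le1/2$ and $p\,\theta_p(G)\le1$, then
\[
  K(G)\le2\log(1/p)-\log\log(1/p)+C.
\]
\end{proposition}

The clipping procedure is that of \cite{AMMN06,CW04}; the gain is in its analysis.
The expected clipping error is a second moment of the overshoots, and so it depends
on the joint tail of the mixture. When that tail is heavy, the expectation is
dominated by rare draws in which many coordinates overshoot together. We discard
those draws, after which only first moments are needed.

\subsection{Complete graphs and other extremal graphs}

For the complete graph, $\theta(K_n)=n$ whereas $\theta_p(K_n)\le np$.
Proposition~\ref{P:upper} therefore applies already at $p=n^{-1/2}$, and the forms
of Section~\ref{S:mix} show that this level is the right one.

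\begin{proposition}\label{P:complete}
For all sufficiently large $n$,
\[
  \log n-13\log\log n-3\le K(K_n)\le\log n-\log\log n+C.
\]
\end{proposition}

The upper bound holds for every graph on $n$ vertices. If the size of a graph is
measured in other ways, the sharp constant changes.

\begin{proposition}\label{P:extremal}
Let $h$ and $t$ be sufficiently large integers.
\begin{enumerate}
\item[(a)] Every graph with at most $h$ edges has
$K(G)\le\frac23\log h-\log\log h+C$. Some graph with at most $h$ edges has
$K(G)\ge\frac23\log h-15\log\log h-3$.
\item[(b)] Every graph with $\theta(G)\le t$ has $K(G)\le2\log t-\log\log t+C$.
Some complete $t$-partite graph has $K(G)\ge2\log t-15\log\log t-3$.
\end{enumerate}
\end{proposition}

By (a), complete graphs are not extremal for their number of edges, since they give
only $\frac12\log h$. The leading term of the upper bound in (b) is what the
argument of \cite{AMMN06} yields when constants are tracked, and we claim no
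novelty for it. The same factor $2$ occurs in the analysis of Max-Cut by O'Donnell
and Wu \cite{OW08}.

\subsection{Random graphs}

Let $G(n,q)$ be the graph on $n$ vertices whose edges are present independently
with probability $q=q(n)\in(0,1]$. Put
\[
  d=nq,\qquad\Lambda=\min\Bigl\{d,\ \Bigl(\frac d{1-q}\Bigr)^{2/3}\Bigr\},
\]
with $\Lambda=n$ if $q=1$. Note that $d^{2/3}\le\Lambda\le d$.

\begin{proposition}\label{P:random}
If $d\to\infty$, then with probability tending to one,
\[
  \log\Lambda-13\log\log\Lambda-3\le K(G(n,q))\le\log\Lambda+8\log\log d+C.
\]
\end{proposition}

In particular, $K(G(n,1/2))$ is asymptotic to $\frac23\log n$. The theta function
of this graph is of order $\sqrt n$ \cite{J82}, so
Proposition~\ref{P:extremal}(b) would give only $\log n$. For $q=1-n^{-\alpha}$
with $\alpha>0$, the constant in front of $\log n$ is
$\min\{1,\frac23(1+\alpha)\}$. It reaches the value for the complete graph at
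$\alpha=1/2$.

\section{Consequences for rounding and for correlation matrices}\label{S:cons}

\subsection{Rounding}

The proof of Proposition~\ref{P:upper} is constructive. Given an optimal solution
of the relaxation, draw $X$ and clip it at the level $M$ for which
$\Pr(|X_i|>M)=n^{-1/2}$. For large $n$, with probability at least $1/600$, the
rescaled vector has value at least $\sdp(A)/\log n$. Its coordinates can then be
moved to $\pm1$ one at a time without decreasing the value. This halves the factor
in \cite{NRT99} for forms with zero diagonal. By Proposition~\ref{P:complete}, no
rounding can guarantee an asymptotically larger fraction of $\sdp(A)$.

\subsection{Attainable correlation matrices}

By the separation theorem, $1/K(K_n)$ is the largest $c$ such that, for every
$n\times n$ correlation matrix $R$, the matrix $cR+(1-c)I$ is the correlation
matrix of a vector of symmetric random signs. The latter matrices are exactly the
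matrices of Kendall's tau of continuous random vectors \cite{MNS22}. The shrinkage
that turns every correlation matrix into a matrix of Kendall's tau is therefore
asymptotic to $1/\log n$.

The question of Kashin and Szarek \cite{KS03} is an equivalent one. Let $\gamma_n$
be the least $\gamma$ such that any unit vectors $u_1,\dots,u_n$ admit random
variables $|f_i|\le\gamma$ with $\E[f_if_j]=\ip{u_i}{u_j}$ for $i\ne j$. Then
$\gamma_n^2=K(K_n)$, and so $\gamma_n\sim\sqrt{\log n}$.

\section{Conclusions}\label{S:concl}

We have found the leading term of the Grothendieck constant for complete graphs, for
random graphs of any diverging average degree, and for the extremal graphs with a
given number of edges or a given theta function. In each case the answer is about
$2\log(1/p)$, where $p\,\theta_p(G)\approx1$. In each case it is attained by a
correlation mixture whose atom at one has mass about $p$.

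We have not determined the coefficients of the $\log\log$ terms. Furthermore, the
lower bounds concern this particular relaxation, and they do not exclude a better
approximation by another polynomial-time algorithm.

\appendix
\section{Proofs}

We use Bernstein's inequality in the following form. A sum of independent centred
variables, each bounded by $b$ in absolute value and with total variance at most
$\sigma^2$, exceeds $\sqrt{2\sigma^2\tau}+b\tau$ in absolute value with probability
at most $2e^{-\tau}$.

\begin{proof}[Proof of Proposition~\ref{P:mix}]
We first choose the bases, by a standard random covering argument, so that
\begin{equation}\label{E:cover}
  \max_a\sqrt D\,|\ip{u_a}{v}|\ge M|v|,\qquad v\in\mathbb R^D.
\end{equation}
Let $g$ be standard normal in $\mathbb R^D$. The event that $g_1^2\ge M^2+5$ and
$\sum_{r\ge2}g_r^2\le D$ has probability at least $\pi_0=\Pr(g_1\ge\sqrt{M^2+5})$,
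because the median of a chi-square law is below its mean. On this event, for large
$M$,
\[
  \frac{Dg_1^2}{|g|^2}\ge\frac{D(M^2+5)}{D+M^2+5}
  \ge M^2+5-\frac{(M^2+5)^2}{D}\ge M^2+3\ge(M+1/M)^2.
\]
Hence, for a fixed unit vector $v$, a uniformly random orthonormal basis contains a
vector $u$ with $\sqrt D|\ip uv|\ge M+1/M$ with probability at least $\pi_0$.

Put $\eta=1/(M\sqrt D)$ and take an $\eta$-net of the unit sphere with at most
$(3/\eta)^D$ points. Draw $n_0=\lfloor\pi_0^{-1}D\log(3/\eta)\rfloor+1$ independent
bases. The probability that some point of the net has no such vector $u$ is at most
$(3/\eta)^De^{-n_0\pi_0}<1$. For a successful draw, \eqref{E:cover} follows by
approximating $v/|v|$ from the net. Since $1/\pi_0=O(Me^{M^2/2})$, we have
$m=n_0D=O(M^9e^{M^2/2}\log M)$, which is at most $M^{10}e^{M^2/2}$ for large $M$.

Give $\mathbb R^m$ the norm $\|f\|^2=m^{-1}\sum_af_a^2$. Call $f$ \emph{linear} if
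$f_a=\ip{u_a}{v}$ for some $v$. As $m^{-1}\sum_au_au_a^\top=I/D$, such an $f$ has
norm $|v|/\sqrt D$, and the orthogonal projection onto the linear vectors is the
matrix $\Pi_{ab}=(D/m)\ip{u_a}{u_b}$. Thus $W/m=\Pi-m(I-\Pi)$, and
\begin{equation}\label{E:Q}
  Q(f):=\frac1{m^2}\sum_{a,b}W_{ab}f_af_b=\|\Pi f\|^2-m\|f-\Pi f\|^2.
\end{equation}
Summing \eqref{E:Q} over the $D$ coordinates of the vectors $u_a$ gives the equality
in \eqref{E:gap}.

Let $f\in[-1,1]^m$ and put $y=\sqrt m\,\|f-\Pi f\|$. By \eqref{E:cover},
\[
  M\|\Pi f\|\le\max_a|(\Pi f)_a|\le1+\max_a|(f-\Pi f)_a|\le1+y.
\]
The Cauchy--Schwarz inequality gives $(1+y)^2\le M^2\{(M^2-1)^{-1}+y^2\}$. Hence
$Q(f)\le(M^2-1)^{-1}$.

Finally, $|W_{ab}|\le2m^2$ because $D\le m$. The sum of the squared eigenvalues of
$W/m$ is $m^{-2}\sum_{a,b}W_{ab}^2=D+(m-D)m^2\le m^3$.
\end{proof}

All lower bounds rest on the following lemma. Let $W$ be any symmetric matrix
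satisfying \eqref{E:gap} with the vectors of Proposition~\ref{P:mix}. On the vertex
set $V=[m]\times[k]$, of size $N=mk$, define
\[
  \bar A_{(a,c),(b,c')}=W_{ab}/N^2.
\]
Let $\mathcal F$ consist of the matrices $ss^\top$, $s\in\{-1,1\}^V$, together with
the Gram matrix of the vectors $u_{(a,c)}=u_a$. Write
$\ip A\Gamma=\sum_{i,j}A_{ij}\Gamma_{ij}$.

\begin{lemma}\label{L:transfer}
If $A$ is supported on a graph $G$ with vertex set $V$, and
$|\ip{A-\bar A}{\Gamma}|\le M^{-4}$ for all $\Gamma\in\mathcal F$, then
$K(G)\ge M^2-3$.
\end{lemma}

\begin{proof}
We have $s^\top\bar As=m^{-2}\sum_{a,b}W_{ab}f_af_b$, where
$f_a=k^{-1}\sum_cs_{(a,c)}$. By \eqref{E:gap},
\[
  \opt(A)\le(M^2-1)^{-1}+M^{-4},\qquad\sdp(A)\ge1-M^{-4}.
\]
It remains to note that
\[
  (M^2-3)\Bigl(\frac1{M^2-1}+\frac1{M^4}\Bigr)
  =1-\frac2{M^2-1}+\frac1{M^2}-\frac3{M^4}\le1-\frac1{M^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:upper}]
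The hypothesis is preserved when $p$ decreases. After enlarging $C$, we may
therefore assume that $p$ is below a small absolute constant.

Let $A\ne0$ be supported on $G$ and scaled so that $\sdp(A)=1$. Let $R$ be an
optimal Gram matrix. By semidefinite programming duality, there are numbers $w_i$
with $\sum_iw_i=1$ such that $B=\operatorname{diag}(w)-A$ is positive semidefinite
and $\ip BR=0$. Since $A$ has zero diagonal, $w_i=B_{ii}\ge0$. If $X\sim N(0,R)$,
then $\E[X^\top BX]=0$, and so $BX=0$ almost surely.

Define $M$ by $\Pr(|X_i|>M)=p$. By Mills' ratio,
\begin{equation}\label{E:M}
  M^2=2\log(1/p)-\log\log(1/p)+O(1).
\end{equation}
Let $Y_i$ be $X_i$ clipped to $[-M,M]$, and put $Z=X-Y$ and $T=\{i:|X_i|>M\}$. We
have $Y^\top BY=Z^\top BZ$, and $Z$ vanishes outside $T$. Applying \eqref{E:theta}
to $G[T]$, we find
\begin{equation}\label{E:clip}
  Y^\top AY\ge\sum_iw_iX_i^2-\sum_iw_i(X_i^2-Y_i^2)
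  -\theta(G[T])\sum_iw_iZ_i^2.
\end{equation}

The first sum on the right has the law of $\sum_r\lambda_r\xi_r^2$, with the
$\xi_r$ independent standard normal, $\lambda_r\ge0$ and $\sum_r\lambda_r=1$. Put
$U=\sum_r\lambda_r(\xi_r^2-1)$ and $\sigma^2=\E[U^2]=2\sum_r\lambda_r^2$. As
$\E[(\xi_r^2-1)^4]=60$, we have $\E[U^4]\le15\sigma^4$. By H\"older's inequality
and the Cauchy--Schwarz inequality,
\[
  \sigma/\sqrt{15}\le\E|U|=2\E[\max(U,0)]\le2\sigma\Pr(U>0)^{1/2}.
\]
The first sum is thus at least $1$ with probability at least $1/60$.

Given $|X_i|>M$, the overshoot $|Z_i|$ is stochastically smaller than an
exponential variable with mean $1/M$. Therefore
\[
  \E[Z_i^2]\le2p/M^2,\qquad
  \E[X_i^2-Y_i^2]=\E[2M|Z_i|+Z_i^2]\le4p.
\]
Also $\E[\theta(G[T])]\le\theta_p(G)$. By Markov's inequality, outside an event of
probability at most $3/200$,
\[
  \sum_iw_i(X_i^2-Y_i^2)\le800p,\quad
  \sum_iw_iZ_i^2\le\frac{400p}{M^2},\quad
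  \theta(G[T])\le200\,\theta_p(G).
\]

We have $p\le M^{-2}$ and $p\,\theta_p(G)\le1$. With probability at least
$1/60-3/200=1/600$, inequality \eqref{E:clip} then gives $Y^\top AY\ge1-C_1/M^2$,
where $C_1=80\,800$. The form $s^\top As$ is affine in each coordinate, so its
maximum over $[-1,1]^V$ is $\opt(A)$. Hence $\opt(A)\ge M^{-2}(1-C_1/M^2)$. For
$M^2\ge2C_1$ this yields $K(G)\le M^2+2C_1$, and \eqref{E:M} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:complete}]
Since $\theta(G[T])\le|T|$, we have $\theta_p(K_n)\le np$. The upper bound is
Proposition~\ref{P:upper} with $p=n^{-1/2}$.

For the lower bound, apply Proposition~\ref{P:mix} with $M^2=\log n-13\log\log n$.
Then $m^2\le M^{20}e^{M^2}\le n(\log n)^{-3}$. Take $k=\lfloor n/m\rfloor$, so that
$n/2\le N\le n$, and let $A$ be $\bar A$ with its diagonal set to zero. For
$\Gamma\in\mathcal F$ and large $n$,
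\[
  |\ip{A-\bar A}{\Gamma}|\le2m^2/N\le4(\log n)^{-3}\le M^{-4}.
\]
Lemma~\ref{L:transfer} gives $K(K_n)\ge K(K_N)\ge M^2-3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:extremal}]
(a) A graph with chromatic number $\chi$ has at least $\chi(\chi-1)/2$ edges. The
expected number of edges of $G[T]$ is at most $ph$. By Jensen's inequality,
$\theta_p(G)\le1+\sqrt{2ph}$. For $p=\frac12h^{-1/3}$ we obtain
$p\,\theta_p(G)\le1$, and Proposition~\ref{P:upper} applies.

For the lower bound, take $M^2=\frac23\log h-15\log\log h$. We replace $W$ by a
sparse matrix. Recall that $u_1,\dots,u_D$ is an orthonormal basis, and put
\[
  (Pf)_a=\sum_{r=1}^D\ip{u_a}{u_r}f_r,\qquad
  W'/m=I-(m+1)(I-P)^\top(I-P).
\]
The vector $Pf$ is linear, so $\|f-Pf\|\ge\|f-\Pi f\|$. By \eqref{E:Q},
\[
  \frac1{m^2}\sum_{a,b}W'_{ab}f_af_b=\|f\|^2-(m+1)\|f-Pf\|^2\le Q(f).
\]
Equality holds for linear $f$, since then $Pf=f$. Thus $W'$ satisfies
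\eqref{E:gap}.

Only the first $D$ columns of $P$ are nonzero. Hence $W'_{ab}=0$ unless $a=b$ or
$\min(a,b)\le D$, and $W'$ has at most $3mD$ nonzero entries. The squared entries
of $I-P$ sum to $2(m-D)$, so $|\operatorname{tr}(W'/m)|\le4m^2$.

Form $\bar A$ from $W'$ with $k=\lceil4mM^4\rceil$, and let $A$ be $\bar A$ with
its diagonal set to zero. Every $\Gamma\in\mathcal F$ has unit diagonal, so
\[
  |\ip{A-\bar A}{\Gamma}|=|\operatorname{tr}\bar A|
  =|\operatorname{tr}(W'/m)|/N\le4m/k\le M^{-4}.
\]
The graph formed by the nonzero entries of $A$ has at most
\[
  3mDk^2=O(M^{42}e^{3M^2/2})=O\bigl(h(\log h)^{-3/2}\bigr)
\]
edges, which is at most $h$ for large $h$. Now apply Lemma~\ref{L:transfer}.

(b) We have $\theta_p(G)\le\theta(G)\le t$, so $p=1/t$ is admissible in
Proposition~\ref{P:upper}.

For the lower bound, take $M^2=2\log t-15\log\log t$, so that
$m\le32\,t(\log t)^{-5/2}$. Form $\bar A$ from $W$ with $k=t$. Let $G$ be the
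complete $t$-partite graph with parts $[m]\times\{c\}$, and obtain $A$ from
$\bar A$ by setting all entries within a part to zero. For $\Gamma=ss^\top$,
\[
  |\ip{A-\bar A}{\Gamma}|
  =t^{-2}\Bigl|\sum_{c=1}^tQ(s_{(\cdot,c)})\Bigr|\le m/t
\]
by \eqref{E:Q}. For the Gram matrix in $\mathcal F$ the left-hand side equals
$1/t$. As $m/t\le M^{-4}$ for large $t$, Lemma~\ref{L:transfer} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:random}]
Let $\xi_{ij}$ be the indicator of the edge $ij$.

\emph{Lower bound.} As in \cite{AB08}, we transfer a form on a small vertex set to
the random graph. Take $M^2=\log\Lambda-13\log\log\Lambda$, so that
$m^2\le\Lambda(\log\Lambda)^{-3}$. Put $k=\lfloor n/m\rfloor$ and identify a fixed
set of $N=mk\ge n/2$ vertices with $[m]\times[k]$. Form $\bar A$ from $W$, and put
$A_{ij}=\xi_{ij}\bar A_{ij}/q$ for $i\ne j$ and $A_{ii}=0$. For
$\Gamma\in\mathcal F$,
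\[
  \ip{A-\bar A}{\Gamma}
  =\sum_{i<j}2(\xi_{ij}/q-1)\bar A_{ij}\Gamma_{ij}-\operatorname{tr}\bar A.
\]
We have $|\operatorname{tr}\bar A|\le2m^2/N\le4m^2/d$. By Proposition~\ref{P:mix},
the summands are bounded by $4m^2/(qN^2)$, and their total variance is at most
$2(1-q)m^3/(qN^2)$.

Apply Bernstein's inequality with $\tau=N$ to each of the at most $2^N+1$ members
of $\mathcal F$. Outside an event of probability $2(2^N+1)e^{-N}\to0$, all of them
satisfy
\[
  |\ip{A-\bar A}{\Gamma}|
  \le3\sqrt{\frac{(1-q)m^3}{d}}+\frac{12m^2}{d}
  \le15\Bigl(\frac{m^2}{\Lambda}\Bigr)^{3/4}.
\]
Here we used $qN\ge d/2$, $(1-q)/d\le\Lambda^{-3/2}$ and $m^2\le\Lambda\le d$. The
right-hand side is at most $15(\log\Lambda)^{-9/4}$, which is eventually below
$M^{-4}$. Lemma~\ref{L:transfer} gives the lower bound.

\emph{Upper bound.} If $d(1-q)^2<1$ and $d$ is large, then $\Lambda=d\ge n/2$, and
Proposition~\ref{P:complete} suffices. Otherwise,
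\[
  \Lambda^{3/4}=\sqrt{d/(1-q)},\qquad\Lambda^{-1/2}\le1-q.
\]
Put $L=\log d$ and $p=\Lambda^{-1/2}L^{-4}$. We use the bound on $\theta(G[T])$ in
Lemma~\ref{L:induced} below. If $\Pr(i\in T)\le p$ for all $i$, then
$q\E|T|\le pd$. By Jensen's inequality,
\[
  p\,\theta_p(G)
  \le750\Bigl(\frac{pL^3}{1-q}+L^{5/2}p^{3/2}\sqrt{\frac d{1-q}}\Bigr)
  \le750\,(L^{-1}+L^{-7/2}).
\]
This is eventually at most $1$. Since $2\log(1/p)=\log\Lambda+8\log L$,
Proposition~\ref{P:upper} completes the proof.
\end{proof}

The last lemma combines the centring argument of Juh\'asz \cite{J82} with
Grothendieck's inequality, which was applied to sparse random graphs in a similar
way in \cite{GV16}. We use the inequality with constant $2$ \cite{K79}: for a real
matrix $H$ and vectors $a_i,b_j$ of length at most one,
\[
  \sum_{i,j}H_{ij}\ip{a_i}{b_j}\le2\max_{x_i,y_j\in\{-1,1\}}x^\top Hy.
\]

\begin{lemma}\label{L:induced}
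Let $q<1$, $d=nq\to\infty$ and $L=\log d$. Put
$\beta(s)=10\{L+\sqrt{sq(1-q)L}\}$. With probability tending to one, every vertex
set $T$ of $G=G(n,q)$ satisfies
\[
  \theta(G[T])\le75L^2\beta(|T|)/(1-q).
\]
\end{lemma}

\begin{proof}
Put $s_0=n/d^3$. The probability that some set of size $s\le s_0$ spans at least
$2s$ edges is at most
\[
  \sum_{1\le s\le s_0}\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{esq}4\Bigr)^{2s}
  =\sum_{1\le s\le s_0}\Bigl(\frac{e^3sd^2}{16n}\Bigr)^s
  \le\sum_{s\ge1}(2/d)^s\to0.
\]
Outside this event, every nonempty set of size at most $s_0$ contains a vertex with
at most three neighbours in the set. By greedy colouring,
\begin{equation}\label{E:small}
  \theta(G[S])\le\chi(G[S])\le4,\qquad|S|\le s_0.
\end{equation}

Let $H_{ij}=\xi_{ij}-q$ for $i\ne j$ and $H_{ii}=0$. Fix a set $S$ of size $s>s_0$
and $x,y\in\{-1,1\}^S$. Then
\[
  \sum_{i,j\in S}H_{ij}x_iy_j=\sum_{i<j}(\xi_{ij}-q)(x_iy_j+x_jy_i)
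\]
has summands bounded by $2$ and variance at most $2s^2q(1-q)$. For large $d$, there
are at most $(4ed^3)^s\le d^{4s}$ triples $(S,x,y)$ with $|S|=s$. Apply Bernstein's
inequality with $\tau=5sL$. Outside an event of probability at most
$\sum_{s\ge1}2d^{-s}\to0$,
\begin{equation}\label{E:large}
  \max_{x,y\in\{-1,1\}^S}\sum_{i,j\in S}H_{ij}x_iy_j\le|S|\,\beta(|S|),
  \qquad|S|>s_0.
\end{equation}

Assume \eqref{E:small} and \eqref{E:large}. Fix $T$, and let $B$ and $x$ be as in
\eqref{E:theta} for the graph $G[T]$. By rescaling, we may assume that $B$ has unit
diagonal. Write $\|x\|_B=(x^\top Bx)^{1/2}$, let $x_S$ be the restriction of $x$ to
$S\subset T$, extended by zero, and put $\kappa=3\beta(|T|)/(1-q)$.

If $|S|\le s_0$, then $\|x_S\|_B^2\le4|x_S|^2\le\kappa|x|^2$ by \eqref{E:small}.
Suppose that $|S|>s_0$. The matrix $H$ equals $1-q$ on the edges, and $B$ vanishes
on the other pairs of distinct vertices. Therefore
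\[
  \|x_S\|_B^2=|x_S|^2+\frac1{1-q}\sum_{i,j\in S}H_{ij}B_{ij}x_ix_j.
\]
The numbers $B_{ij}x_ix_j$ are the inner products of vectors of lengths $|x_i|$.
Grothendieck's inequality and \eqref{E:large} give
\begin{equation}\label{E:block}
  \|x_S\|_B^2\le\kappa\,|S|\max_{i\in S}x_i^2.
\end{equation}

Order $T$ by decreasing $|x_i|$ and put $r=\lfloor s_0\rfloor+1$. Let $S_0$ consist
of the positions below $r$. For $j\ge1$, let $S_j$ consist of the positions from
$2^{j-1}r$ to $2^jr-1$, as far as they exist. Then $|S_0|\le s_0$, and the ordering
ensures that $|S_j|\max_{i\in S_j}x_i^2\le|x|^2$ for $j\ge1$. Every block thus
satisfies $\|x_{S_j}\|_B^2\le\kappa|x|^2$, by \eqref{E:small} or by
\eqref{E:block}. For large $d$, there are at most $2+\log_2(d^3)\le5L$ nonempty
blocks. The triangle inequality for the seminorm $\|\cdot\|_B$ gives
$x^\top Bx\le25L^2\kappa|x|^2$, which is the stated bound.
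\end{proof}

\end{document}
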